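\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\bC{\mathbb C}\def\bD{\mathbb D}\def\bN{\mathbb N}\def\bR{\mathbb R}\def\bZ{\mathbb Z}
\def\cD{\mathcal D}\def\cG{\mathcal G}\def\cL{\mathcal L}\def\cS{\mathcal S}
\def\fg{\mathfrak g}\def\fk{\mathfrak k}\def\fp{\mathfrak p}\def\fv{\mathfrak v}\def\fz{\mathfrak z}\def\fU{\mathfrak U}
\def\al{\alpha}\def\la{\lambda}\def\ph{\varphi}\def\eps{\varepsilon}\def\de{\partial}
\def\IK{{{\rm Int}(K)}}\def\tp{{\tau'\tau}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\IM}{Im}

\title[Schwartz correspondence for motion groups]{Schwartz correspondence for motion groups:\\ sharp estimates and non-central functions}
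\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Gelfand pair of polynomial growth has the {\it Schwartz correspondence} when the spherical transforms of its invariant Schwartz functions are exactly the restrictions of Euclidean Schwartz functions to the embedded spectrum. Astengo, Di Blasio and Ricci established it for the strong pair $(SO_n\ltimes\bR^n,SO_n)$ when $n=3,4$.

We prove two stronger statements for the real, complex and Heisenberg motion groups of every dimension. First, a single linear operator extends all spherical transforms, and it turns $2\kappa$ moments of an integrable function into $\kappa$ derivatives of the extension, for every real $\kappa\ge0$. The number $2\kappa$ is optimal. Second, the invariance assumption can be removed: the Fourier transforms of arbitrary Schwartz functions are the block matrices whose entries are explicit algebraic factors times weighted Schwartz functions of the Casimir eigenvalues.
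\end{abstract}

\maketitle

\section{Introduction}

A connected Lie group $G$ and a compact subgroup $K$ form a Gelfand pair when the bi-$K$-invariant integrable functions on $G$ commute under convolution. The characters of this algebra are given by the bounded spherical functions, which make up the Gelfand spectrum $\Sigma$. Suppose that $G$ has polynomial growth, and fix symmetric generators $\cD=\{D_1,\dots,D_\ell\}$ of the algebra of invariant differential operators on $G/K$. Taking eigenvalues identifies $\Sigma$ with a closed set $\Sigma_\cD\subset\bR^\ell$ \cite{FR,ADR3}, and the spherical transform becomes
$$
\cG f(\xi)=\int_Gf(g)\,\ph_\xi(g^{-1})\,dg\ ,\qquad \xi\in\Sigma_\cD\ .
$$
The {\it Schwartz correspondence} is the following property.
\begin{enumerate}
\item[(S)] {\it $\cG$ is an isomorphism between the invariant Schwartz functions on $G$ and the restrictions to $\Sigma_\cD$ of the elements of $\cS(\bR^\ell)$.}
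\end{enumerate}
A theorem of Martini \cite{Mar} shows that each such restriction is the transform of a Schwartz function, so the problem is to extend $\cG f$. This was done for compact pairs in \cite{ADR3} and for many nilpotent pairs in \cite{ADR1,FRY}.

The pair is called {\it strong} if the larger algebra $L^1(G)^\IK$ of $K$-central functions is commutative. The notions above then refer to this algebra, and $\cD$ generates the algebra $\bD(G)^\IK$ of $K$-central left-invariant operators. Three families of strong pairs, with $G=K\ltimes H$, are singled out in \cite{ADR4} as those for which (S) had to be decided:
\begin{equation}\label{list}
{\rm(R)}\ \ SO_n\ltimes\bR^n,\qquad {\rm(C)}\ \ U_n\ltimes\bC^n,\qquad {\rm(H)}\ \ U_n\ltimes H_n\ .
\end{equation}
Here $H_n$ is the Heisenberg group. We take $n\ge3$ in (R) and $n\ge1$ in (C) and (H). Astengo, Di Blasio and Ricci proved (S) in (C) and (H) for $n=1$ \cite{ADR3}, in (C) for $n=2$ \cite{ADR4}, and in (R) for $n=3,4$ \cite{ADR5}. In the last two papers the extension comes from Borel's lemma and a diagonal argument. It is not linear in $f$, and the number of moments of $f$ needed for a given regularity is left undetermined.

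Our first result determines this number. We write $\|f\|_{p,m}=\|(1+|g|)^mf\|_{L^p(G)}$, where $|g|$ is the length defined in Section~\ref{s:general}, and $C^\kappa$ denotes the H\"older class when $\kappa$ is not an integer.

\begin{theorem}\label{main}
Let $(G,K)$ be one of the strong pairs \eqref{list}, or a finite product of them, and let $\cD$ be a system of $\ell$ symmetric generators of $\bD(G)^\IK$. There are $A\ge0$ and a linear operator $E:L^1(G)^\IK\to C(\bR^\ell)$, with $Ef=\cG f$ on $\Sigma_\cD$, such that the following hold.
\begin{enumerate}[\rm(i)]
\item For every real $\kappa\ge0$ and every $\xi\in\bR^\ell$,
$$
\|Ef\|_{C^\kappa(B(\xi,1))}\le C_\kappa\,(1+|\xi|)^{A\kappa}\,\|f\|_{1,2\kappa}\ .
$$
One can take $A=0$ whenever $\cD$ contains the finite set $\cD_0$ in \eqref{D0}.
\item $E$ is continuous from $\cS(G)^\IK$ to $\cS(\bR^\ell)$. In particular {\rm(S)} holds.
\item The order $2\kappa$ is optimal. If $0\le m<2\kappa$, there is a $K$-central $f$ with $\|f\|_{1,m}<\infty$ such that $\cG f$ has no extension that is locally of class $C^\kappa$.
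\end{enumerate}
\end{theorem}

Part (i) requires no smoothness of $f$. The loss is the same as in Whitney's theorem on even functions of one variable \cite{Wh}, whatever the dimension and the $K$-type. Part (ii) is an analogue of Mather's theorem on smooth invariants \cite{Mat}.

Our second result removes the assumption that $f$ is $K$-central. Let $G$ be one of the groups \eqref{list}, and identify $\tau\in\widehat K$ with its highest weight shifted by half the sum of the positive roots, $\tau=(\tau_1,\dots,\tau_r)$. Call an irreducible unitary representation $\pi$ of $G$ {\it generic} if it is nontrivial on the centre of $H$. Its space is a sum of inequivalent $K$-types $V_\tau$, so $\pi(f)=\int f(g)\pi(g)\,dg$ has blocks $\pi(f)_\tp:V_\tau\to V_{\tau'}$.

The eigenvalues in $\pi$ of certain central elements of $\fU(\fg)$ form a point $\zeta_\pi\in\bR^q$, given explicitly in \eqref{zeta}. We read a point $\zeta\in\bR^q$ as the list of coefficients of a polynomial $P(t)$, followed by one more number $p$ if $K=SO_{2r+1}$. Say that $\tau,\tau'$ are {\it linked} if some generic representation contains both, and in that case put
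\begin{equation}\label{gamma}
\gamma_\tp(\zeta)=\prod_{i=1}^r\ \prod_{\substack{t\in\tau_i+\frac12+\bZ\\ t\text{ between }\tau_i\text{ and }\tau_i'}}|P(t)|^{1/2}\ .
\end{equation}
Let $\cS_\gamma$ be the space of families $u=(u_\tp)$ of smooth functions $u_\tp:\bR^q\to{\rm Hom}(V_\tau,V_{\tau'})$, indexed by the linked pairs, for which all the norms
$$
\sup_{\tau,\tau',\zeta}\ \max_{|\al|\le M}\ \big(1+|\tau|+|\tau'|+|\zeta|\big)^M\,\gamma_\tp(\zeta)\,\|\de^\al u_\tp(\zeta)\|\ ,\qquad M\in\bN\ ,
$$
are finite.

\begin{theorem}\label{main2}
Let $G$ be one of the groups \eqref{list}. For every $u\in\cS_\gamma$ there is a unique $f\in\cS(G)$ such that
\begin{equation}\label{factor}
\pi(f)_\tp=\gamma_\tp(\zeta_\pi)\,u_\tp(\zeta_\pi)
\end{equation}
for all generic $\pi$ and all $K$-types $\tau,\tau'$ of $\pi$. The map $u\mapsto f$ from $\cS_\gamma$ to $\cS(G)$ is continuous and onto, and it has a continuous linear right inverse.
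\end{theorem}

Since $\gamma_{\tau\tau}=1$, the scalar diagonal families give back (S), in the form of the $K$-type criterion of \cite[Thm.~7.1]{ADR3}. The closest earlier result that we know is in \cite{ADR2}, where functions of a given angular type on $H_1$ are matched with Schwartz functions on a part of the Heisenberg fan. Geller \cite{Ge} described the Fourier image of $\cS(H_n)$ by means of asymptotic series. For abelian $H$, Kumahara \cite{Ku} described that of $\cS(G)$ in terms of the reducible representations induced from $H$.

Both theorems follow from a smooth extension of the matrix coefficients of $G$ as functions of $\zeta_\pi$ (Theorem~\ref{kernel}). It is obtained in three steps.
\begin{enumerate}[\rm(i)]
\item We expand $\pi(g)_\tp$ over lattice paths from $\tau$ to $\tau'$, as one does for a Jacobi matrix. The result is $\gamma_\tp(\zeta_\pi)$ times an entire function of $\zeta_\pi$.
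\item For bounded $g$, we compose this function with a local retraction. This gives a controlled holomorphic extension near each $\zeta_\pi$, on a ball whose radius is a fixed negative power of the size of $\tau,\tau'$.
\item We glue the local extensions, and reach arbitrary $g$ by dilations.
\end{enumerate}
The separation of $K$-types and the use of Martini's theorem with polynomial dependence on $\tau$ are taken from \cite{ADR3,ADR5}. Step (i) replaces the overdetermined linear systems of \cite{ADR4,ADR5}. It relies on the Gelfand--Tsetlin formulas, and we make no claim about other Gelfand pairs.

Section~\ref{s:general} reduces Theorem~\ref{main} to the extension of spherical functions and proves optimality. Section~\ref{s:reps} describes the generic representations. Steps (i) and (ii) occupy Section~\ref{s:local}. Section~\ref{s:growth} contains step (iii) and the proof of Theorem~\ref{main}, and Section~\ref{s:full} contains the proof of Theorem~\ref{main2}.

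\section{Spherical transforms and extension kernels}\label{s:general}

In this section $G=K\ltimes H$ is a finite product of groups from \eqref{list}. The general facts on strong pairs that we use can be found in \cite{ADR3}.

\subsection{Notation and known facts}
The Lie algebra of $H$ is $\fv\oplus\fz$, where $\fv$ is a Euclidean $K$-module and $\fz=[\fv,\fv]$. We write $g=\exp(y+x)k$ with $y\in\fv$, $x\in\fz$, $k\in K$. The dilations $R\cdot g=\exp(Ry+R^2x)k$ are automorphisms of $G$. Let $|g|$ be the Carnot--Carath\'eodory length of $\exp(y+x)$. It is subadditive and comparable to $|y|+|x|^{1/2}$.

On $\cS(G)$ we use the norms $\|f\|_{(M)}=\max_{|\al|\le M}\|X^\al f\|_{2,M}$, where the $X^\al$ are monomials in a basis of left-invariant fields. The analogous $L^1$ norms give the same topology. On Euclidean spaces, $\|\cdot\|_{(M)}$ denotes the usual weighted supremum norms, and $\chi$ is a smooth function with values in $[0,1]$, equal to $1$ for $|\xi|\le\frac14$ and supported in $|\xi|<\frac12$.

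Every bounded spherical function has the form $\ph_{\pi,\tau}(g)=d_\tau^{-1}\tr\pi(g)_{\tau\tau}$, where $\pi$ is an irreducible unitary representation containing $\tau$ and $d_\tau=\dim V_\tau$. Its eigenvalue under $D\in\bD(G)^\IK$ is the scalar by which $d\pi(D)$ acts on $V_\tau$. The functions with a given $\tau$ form an open and closed set $\Sigma^\tau\subset\Sigma$. If $f$ is $K$-central and $\check f(g)=f(g^{-1})$, then $\pi(\check f)$ acts on $V_\tau$ as the scalar $\cG f(\ph_{\pi,\tau})$.

\begin{proposition}[{\cite[Prop.~4.2.1]{Mar}, see \cite[Prop.~2.1]{ADR5}}]\label{martini}
For $v\in\cS(\bR^\ell)$ there is a unique $h\in\cS(G)^\IK$ with $\cG h=v$ on $\Sigma_\cD$, and $h$ depends continuously on $v$.
\end{proposition}

We need the following symmetric elements of $\bD(G)^\IK$.
\begin{itemize}
\item $\Omega$ is the identity plus a positive bi-invariant Laplacian of $K$. Its eigenvalue $\omega_\tau$ on $\Sigma^\tau$ is comparable to $1+|\tau|^2$.
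\item $\Delta_1,\dots,\Delta_r$ are central elements of $\fU(\fk)$ whose joint eigenvalue $\xi'_\tau$ lies in $\bZ^r$ and determines $\tau$. They correspond, under the Harish-Chandra isomorphism, to the standard Weyl invariants of $2\tau$.
\item $\cL$ is the positive sub-Laplacian of $H$. Its eigenvalue is denoted by $\beta$.
\end{itemize}
The operator $\Omega+\cL$ is subelliptic on $G$, and $|\ph|\le1$ for $\ph\in\Sigma$. So the local subelliptic estimates bound the eigenvalue $D\ph(e)$ of any fixed $D$ by a constant times a power of $\omega_\tau+\beta$. Given a finite family in $\bD(G)^\IK$, we can therefore choose $C,M_0\ge1$ so that its joint eigenvalue $\xi$ on $\Sigma^\tau$ satisfies
\begin{equation}\label{T}
\chi(\xi/T_{\tau,j})=1\quad\text{if }\beta\le4^{j+1}\ ,\qquad\text{where }T_{\tau,j}=C(4^j\omega_\tau)^{M_0}\ .
\end{equation}

Fix a smooth $\eta_0:\bR\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\eta_j(t)=\eta_0(4^{-j}t)-\eta_0(4^{1-j}t)$ for $j\ge1$, and $\tilde\eta_j=\eta_{j-1}+\eta_j+\eta_{j+1}$ with $\eta_{-1}=0$. By Hulanicki's theorem \cite{Hu}, a Schwartz function of $\cL$ acts by right convolution with a $K$-invariant Schwartz function on $H$. By homogeneity of $\cL$, the functions $f_j=\eta_j(\cL)f$ satisfy
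\begin{equation}\label{LP}
\|f_j\|_{1,m}\le C_{m,M}\,4^{-jM}\big(\|f\|_{1,m}+\|\cL^Mf\|_{1,m}\big)\ ,\qquad m\ge0,\ M=0,1,\dots
\end{equation}
Moreover $\pi(f_j)=\pi(f)\,\eta_j\big(d\pi(\cL)\big)$, and $\cG f_j=\eta_j(\beta)\,\cG f$ when $f$ is $K$-central.

\subsection{Reduction to spherical functions}

\begin{proposition}\label{reduction}
Let $Z_1,\dots,Z_q\in\bD(G)^\IK$ be symmetric, with joint eigenvalue $\zeta(\ph)$. Suppose that there are $N\in\bN$ and functions $\psi_\tau(\zeta,g)$ on $\bR^q\times G$, continuous together with all their $\zeta$-derivatives, such that
\begin{enumerate}[\rm(a)]
\item $\psi_\tau(\zeta(\ph),g)=\ph(g)$ for $\ph\in\Sigma^\tau$;
\item $k\mapsto\psi_\tau(\zeta,gk)$ is a linear combination of matrix entries of $\tau$;
\item $|\de_\zeta^\al\psi_\tau(\zeta,g)|\le C_\al\,\omega_\tau^{N|\al|}(1+|g|)^{2|\al|}$ for all $\al$ and $\tau$.
\end{enumerate}
Then {\rm(i)} and {\rm(ii)} of Theorem~\ref{main} hold, with
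\begin{equation}\label{D0}
\cD_0=\{\Delta_1,\dots,\Delta_r,\ \cL,\ \Omega^NZ_1,\dots,\Omega^NZ_q\}\ .
\end{equation}
\end{proposition}

\begin{proof}
Write the three groups of operators in \eqref{D0} as $\xi'(\cD)$, $\beta(\cD)$, $z(\cD)$, where $\xi',\beta,z$ are real polynomial maps on $\bR^\ell$ of degree at most $A+1$. If $\cD_0\subset\cD$ we use coordinate projections, so that $A=0$. Define
\begin{gather*}
\Theta_{\tau,j}(\xi,g)=\chi(\xi/T_{\tau,j})\,\chi\big(\xi'(\xi)-\xi'_\tau\big)\,\tilde\eta_j\big(\beta(\xi)\big)\,\overline{\psi_\tau\big(\omega_\tau^{-N}z(\xi),g\big)}\ ,\\
Ef(\xi)=\sum_{\tau,j}\int_Gf_j(g)\,\Theta_{\tau,j}(\xi,g)\,dg\ .
\end{gather*}
The supports of the terms are locally finite and have bounded overlap. By (a) and \eqref{T}, on $\Sigma_\cD$ the sum equals $\sum_j\tilde\eta_j(\beta)\eta_j(\beta)\cG f=\cG f$.

For integer $\kappa$, condition (c) and the chain rule give
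$$
\|\Theta_{\tau,j}(\cdot,g)\|_{C^\kappa(B(\xi,1))}\le C_\kappa(1+|\xi|)^{A\kappa}(1+|g|)^{2\kappa}\ ,
$$
uniformly in $\tau$ and $j$. The interpolation inequality for H\"older norms extends this to all $\kappa\ge0$. Part (i) follows from the bounded overlap and \eqref{LP} with $M=0$.

Let $f$ be Schwartz. By (b), the term of index $(\tau,j)$ is unchanged if $f_j$ is replaced by $\omega_\tau^{-M}(\Omega^Mf)_j$. This term is supported in $|\xi|\le T_{\tau,j}$. By \eqref{LP}, each of its Schwartz norms is at most an arbitrary negative power of $4^j\omega_\tau$ times a Schwartz norm of $f$. Summing gives the continuity of $E$, and Proposition~\ref{martini} then gives (S).
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(iii)}]
Fix a unit vector $y_0\in\fv$ and consider the spherical functions
$$
\ph^\rho\big(\exp(y+x)k\big)=\int_Ke^{i\rho\langle k'y_0,y\rangle}\,dk'\ .
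$$
Since $-y_0\in Ky_0$, their eigenvalues $D\ph^\rho(e)$ are polynomials in $\rho^2$. Thus, if $\cG f$ has a locally $C^\kappa$ extension, the function $b_f(t)=\cG f(\ph^{\sqrt t})$ belongs to $C^\kappa([0,1])$. Suppose that this is so for all $K$-central $f$ with $\|f\|_{1,m}<\infty$. The closed graph theorem gives $\|b_f\|_{C^\kappa([0,1])}\le C\|f\|_{1,m}$.

Take a bi-$K$-invariant $f\in C_c^\infty(G)$ of integral $1$. Then $b_f(0)=1$ and $b_f$ vanishes at infinity, so $b_f$ is not a polynomial. The $L^1$-normalized dilates $f^R$ of $f$ satisfy $b_{f^R}(t)=b_f(R^2t)$ and $\|f^R\|_{1,m}\le CR^m$ for $R\ge1$. Hence $R^{2\kappa}\le CR^m$ for large $R$, and $m\ge2\kappa$.
\end{proof}

\section{Generic representations of the motion groups}\label{s:reps}

From now on $G$ is one of the groups \eqref{list}. In this section we obtain its generic representations by contraction from a compact group. The procedure is classical \cite{Ch,Wo}. We go through it in order to isolate the dependence on the parameters.

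\subsection{The Gelfand--Tsetlin formulas}
Let $K'\subset K\subset\widetilde K$ be the chain $SO_{n-1}\subset SO_n\subset SO_{n+1}$ or $U_{n-1}\subset U_n\subset U_{n+1}$. We label irreducible representations by adding to the $i$-th entry of the highest weight the number $\frac m2-i$ for $SO_m$, and $\frac{m+1}2-i$ for $U_m$. The labels for $K'$ and $\widetilde K$ have entries in a set $\Lambda$, equal to $\bZ$ or $\bZ+\frac12$. Those for $K$ have entries in $\Lambda+\frac12$.

For $\sigma\in\widehat{K'}$, let $B_\sigma$ be the set of $\tau\in\widehat K$ that contain $\sigma$. The table describes $B_\sigma$ and defines a polynomial $Q_\sigma$.
$$
\begin{array}{c|c|c}
K&B_\sigma&Q_\sigma(t)\\ \hline
SO_{2r}&\tau_1>\sigma_1>\dots>\tau_{r-1}>\sigma_{r-1}>|\tau_r|&\prod_j(t^2-\sigma_j^2)\\
SO_{2r+1}&\tau_1>\sigma_1>\dots>\tau_r>|\sigma_r|&\prod_j(t^2-\sigma_j^2)\\
U_n&\tau_1>\sigma_1>\dots>\sigma_{n-1}>\tau_n&\prod_j(t-\sigma_j)
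\end{array}
$$
We put $p_\sigma=\sigma_1\cdots\sigma_r$ if $K=SO_{2r+1}$, and $p_\sigma=0$ otherwise.

An {\it edge} is a pair $\{\tau,\tau+\epsilon_i\}$ contained in some $B_\sigma$, where $\epsilon_i$ is the $i$-th coordinate vector. Its {\it direction} is $i$ and its {\it height} is $t=\tau_i+\frac12\in\Lambda$. On an edge of $B_\sigma$ the linear factors of $Q_\sigma(t)$ are nonzero integers, and
\begin{equation}\label{sign}
(-1)^{i-1}Q_\sigma(t)\ge1\ .
\end{equation}

A representation $\tilde\pi$ of $SO_{n+1}$ has a label $(s,\sigma)$, and one of $U_{n+1}$ has a label $(s,\sigma,s')$, with $\sigma\in\widehat{K'}$. Its $K$-types are the $\tau\in B_\sigma$ with $\tau_1<s$ and, in the second case, $\tau_n>s'$. Put $\widetilde Q=(t^2-s^2)Q_\sigma$ in the first case, $\widetilde Q=(t-s)(t-s')Q_\sigma$ in the second, and $\tilde p=sp_\sigma$. We embed $\fv$ in $\tilde\fk$ by $y\mapsto\left[\begin{smallmatrix}0&y\\-y^*&0\end{smallmatrix}\right]$.

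\begin{theorem}[Gelfand--Tsetlin \cite{GT}]\label{GT}
There are maps $A_\tp(y):V_\tau\to V_{\tau'}$, real-linear in $y\in\fv$ and independent of $\tilde\pi$, with $A_\tp(y)^*=A_{\tau\tau'}(y)$, such that each $\tilde\pi$ has a unitary realization on the sum of its $K$-types in which
\begin{equation}\label{blocks}
-i\,d\tilde\pi(y)_\tp=\begin{cases}|\widetilde Q(t)|^{1/2}A_\tp(y)&\text{if $\{\tau,\tau'\}$ is an edge of height $t$,}\\ \tilde p\,A_{\tau\tau}(y)&\text{if }\tau'=\tau,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Here $A_{\tau\tau}\ne0$ exactly when $K=SO_{2r+1}$ and $\tau_r>\frac12$. There is $C>0$ such that, on every edge,
\begin{equation}\label{lower}
\|A_\tp(y)\|\ge(2+|\tau|)^{-C}|y|\ .
\end{equation}
\end{theorem}

The explicit formulas are in \cite[Ch.~18]{VK} and, for orthogonal groups, in \cite[(12)--(17)]{GI} with $q=1$. They are stated for the last basis vector $y$. For that vector, the nonzero entries of $A_{\tau+\epsilon_i,\tau}(y)$ have moduli $|Q_{\sigma'}(t)/N_i(\tau)|^{1/2}$, where $N_i$ is a polynomial and $\sigma'$ runs over the common $K'$-types. Together with \eqref{sign}, this gives \eqref{lower}. The other unit vectors $y$ are reached by conjugation with $K$.

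\subsection{Contraction}
Take $\sigma\in\widehat{K'}$. In cases (R) and (C) take $\rho>0$. In case (H) take $\la\ne0$ and $a\in\Lambda$ with $\la(\sigma_j-a)>0$ for all $j$. To these parameters we attach
\begin{equation}\label{zeta}
\begin{aligned}
&{\rm(R),(C)}:&&P_\pi=\rho^2Q_\sigma\ ,\quad p_\pi=\rho\,p_\sigma\ ,\quad B_\pi=B_\sigma\ ;\\
&{\rm(H)}:&&P_\pi=\la(t-a)Q_\sigma\ ,\quad p_\pi=0\ ,\quad B_\pi=\{\tau\in B_\sigma:\la(\tau_i-a)>0\ \ \forall i\}\ .
\end{aligned}
\end{equation}
We identify $\bR^q$ with the space of pairs $\zeta=(P,p)$, where $P$ is a real polynomial of degree at most $\deg P_\pi$, even in case (R), and $p$ is a real number, fixed at $0$ unless $K=SO_{2r+1}$. We write $\zeta_\pi=(P_\pi,p_\pi)$, and $|P|$ is the Euclidean norm of the coefficients of $P$. Note that $p_\pi^2\le|P_\pi|$.

Each $B_\pi$ is the set of points of $(\Lambda+\frac12)^r$ in a product of open intervals whose finite endpoints are roots of $P_\pi$. On its edges we have $(-1)^{i-1}P_\pi(t)>0$.

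We have $\tilde\fk=\fk\oplus\fv\oplus\fz$, where $\fz=0$ for $SO_{n+1}$ and $\fz=\bR T$, $T=iE_{n+1,n+1}$, for $U_{n+1}$. Give the three summands degrees $0,1,2$. This defines a filtration of $\tilde\fk$, whose associated graded Lie algebra is the algebra $\fg$ of case (R) or (H), respectively. Case (C) is the quotient of (H) by $\fz$.

\begin{proposition}\label{generic}
The generic representations $\pi$ are indexed by the parameters above. The set of $K$-types of $\pi$ is $B_\pi$, the blocks of $-i\,d\pi(y)$ are given by \eqref{blocks} with $(P_\pi,p_\pi)$ in place of $(\widetilde Q,\tilde p)$, and $d\pi(T)=i\la$ in case {\rm(H)}. Moreover,
\begin{equation}\label{upper}
|Q_\sigma(t)|^{1/2}\,\|A_\tp(y)\|\le2|y|\quad\text{on the edges of }B_\sigma\ ,\qquad\|A_{\tau\tau}(y)\|\le2|y|\ .
\end{equation}
\end{proposition}

\begin{proof}
Keep $\sigma$ fixed, and let $\tilde\pi$ and a number $\eps>0$ vary as follows:
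\begin{itemize}
\item in case (R), $s\to\infty$ and $\eps=\rho/s$;
\item in case (C), $s=-s'\to\infty$ and $\eps=\rho/s$;
\item in case (H) with $\la>0$, $s'=a$, $s\to\infty$ and $\eps^2=\la/s$;
\item in case (H) with $\la<0$, $s=a$, $s'\to-\infty$ and $\eps^2=\la/s'$.
\end{itemize}
Then $-\eps^2\widetilde Q\to P_\pi$ and $\eps\tilde p\to p_\pi$. Also, $T$ acts on $V_\tau$ as $i(s+s'+\sum\sigma_j-\sum\tau_j)$. So, for $X$ in the summand of degree $m$, the operators $\eps^md\tilde\pi(X)$ converge on each $V_\tau$ with $\tau\in B_\pi$. The limits define a skew-symmetric action of $\fg$ with the stated blocks. It is irreducible, because the $K$-types are distinct, $B_\pi$ is connected by edges, and the blocks on these edges are nonzero.

In cases (R) and (C) write the action of $y$ as $i\rho J_\sigma(y)$. Conjugating $y$ into the maximal torus of $\widetilde K$ shows that $\|d\tilde\pi(y)\|\le2s|y|$. Hence $\|J_\sigma(y)\|\le2|y|$. This implies \eqref{upper}, since $p_\sigma$ is a nonzero integer for some $\sigma$ contained in $\tau$ whenever $A_{\tau\tau}\ne0$. It also shows that the action integrates to an irreducible unitary representation, with $\pi(\exp y)=e^{i\rho J_\sigma(y)}$.

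By Mackey's theory, $\pi$ is induced from $K'\ltimes H$ by some $\sigma'\in\widehat{K'}$ and a character whose frequency is a nonzero multiple of $\rho$. Comparing $K$-types gives $\sigma'=\sigma$, up to the sign of $\sigma_r$ when $K=SO_{2r+1}$. If $\sigma_r\ne0$, the two signs of $\sigma_r$ never give equivalent representations, since the diagonal blocks have opposite signs. Therefore all generic representations occur.

In case (H) let $\la>0$. The space $\fv_\bC$ is the sum of two abelian subspaces, which raise and lower $\sum\tau_j$. The second one annihilates the corner $K$-type $\tau^{\min}=(\sigma_1+\frac12,\dots,\sigma_{n-1}+\frac12,a+\frac12)$. By the commutation relations and irreducibility, the module is the tensor product of $V_{\tau^{\min}}$ with the polynomials in Fock space. As $\tau^{\min}$ runs over all of $\widehat K$, the Stone--von Neumann theorem shows that we obtain every irreducible representation with this central character. For $\la<0$ one uses the opposite corner.
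\end{proof}

The generic representations carry the Plancherel measure. Hence they separate the points of $L^1(G)$ and of $\fU(\fg)$, and the norm of left convolution by $f$ on $L^2(G)$ is at most the supremum of $\|\pi(f)\|$ over generic $\pi$.

Put $z\cdot(P,p)=(z^2P,zp)$ for $z\in\bC$. For $R>0$, the representation $g\mapsto\pi(R\cdot g)$ is the generic representation attached to $R\cdot\zeta_\pi$, in the same realization.

\subsection{Central differential operators}

\begin{lemma}\label{centre}
There are symmetric central elements $Z_1,\dots,Z_q$ of $\fU(\fg)$ whose joint eigenvalue in each generic $\pi$ is $\zeta_\pi$.
\end{lemma}

\begin{proof}
Consider first cases (R) and (H). A non-leading coefficient of $-\widetilde Q$, of even order in case (R), is a Weyl-invariant polynomial in the label of $\tilde\pi$. It is therefore the eigenvalue of a central element $\widetilde Z\in\fU(\tilde\fk)$. Let $m$ be the degree of $\widetilde Z$ for the filtration above, and let $Z\in\fU(\fg)$ be its part of top degree. Then $Z\ne0$ by the Poincar\'e--Birkhoff--Witt theorem, and $\eps^md\tilde\pi(\widetilde Z)\to d\pi(Z)$ on each $K$-type.

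On the other hand, $\eps^2d\tilde\pi(\widetilde Z)$ tends to the corresponding coefficient of $P_\pi$, which is nonzero for some $\pi$. This excludes $m<2$. If $m>2$, it gives $d\pi(Z)=0$ for all generic $\pi$, which is impossible. So $m=2$ and $Z$ has the required eigenvalue. As $Z$ acts by real scalars in a separating family, it is central and symmetric. The argument for $\tilde p$ is the same, with $m=1$.

In case (C) we take the images of the operators of case (H). The same limit formula gives their eigenvalues.
\end{proof}

The next statement is a variant of \cite[Cor.~2.2]{ADR5}. We write $I_\tau$ for the projection onto $V_\tau$, which is $0$ if $\tau\notin B_\pi$.

\begin{corollary}\label{multiplier}
For $\tau\in\widehat K$ and $v\in\cS(\bR^q)$ there is $h_{\tau,v}\in\cS(G)$ with $\pi(h_{\tau,v})=v(\zeta_\pi)I_\tau$ for all generic $\pi$. For every $M$ there are $C,M'$, independent of $\tau$ and $v$, such that $\|h_{\tau,v}\|_{(M)}\le C\omega_\tau^{M'}\|v\|_{(M')}$.
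\end{corollary}

\begin{proof}
Choose a system $\cD$ that begins with the $\Delta_i$ and the $Z_i$, and write $\xi=(\xi',\zeta,\xi'')$ accordingly. By Proposition~\ref{generic}, the eigenvalues of $\ph_{\pi,\tau}$ satisfy $4|\xi|\le T_\tau(\zeta)$, where $T_\tau(\zeta)=C(\omega_\tau+|\zeta|^2)^{C}$. Apply Proposition~\ref{martini} to
$$
\chi(\xi'-\xi'_\tau)\,v(\zeta)\,\chi\big(\xi/T_\tau(\zeta)\big)\ ,
$$
and let $h_{\tau,v}=\check h$.
\end{proof}

\section{Local holomorphic extension of matrix coefficients}\label{s:local}

In this section we fix a linked pair $\tau,\tau'$ and extend $\pi(\exp y)_\tp$, for $|y|\le1$, near each point of
$$
S=\{\zeta_\pi:\ \pi\text{ generic},\ \tau,\tau'\in B_\pi\}\ .
$$
We put
$$
w=2+\max_i\max\{|\tau_i|,|\tau'_i|\}\ ,\qquad\nu=\sum_i|\tau_i-\tau_i'|\le2nw\ .
$$
Let $t_1,\dots,t_\nu\in[-w,w]$ be the heights of the edges in a shortest path from $\tau$ to $\tau'$. Such a path stays in every $B_\pi$ that contains its endpoints. The function \eqref{gamma} is $\gamma(\zeta)=\prod_j|P(t_j)|^{1/2}$, and we use this formula for complex $\zeta$ too.

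The notation $X\preceq Y$ means that $X\le w^CY$, with $C$ depending only on $G$. Since $w\ge2$, it absorbs constant factors. All constants are independent of $\tau,\tau'$ unless we say otherwise.

\begin{lemma}\label{lattice}
Let $t\in\Lambda$.
\begin{enumerate}[\rm(i)]
\item If $\tau\in B_\sigma$ and $Q_\sigma(t)\ne0$, then $(1+|t|)^{\deg Q_\sigma}\preceq|Q_\sigma(t)|$.
\item If $(P,p)\in S$, $|t|\le w$ and $P(t)\ne0$, then $|P|\preceq|P(t)|$. This applies in particular to $t_1,\dots,t_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s,s'\in\Lambda$ are distinct and $|s|\le w$, then $1+|s'|\le2w|s'-s|$. The roots of $Q_\sigma$ lie in $\Lambda\cap[-w,w]$, which gives (i) and $|Q_\sigma|\preceq1$. Part (ii) follows from \eqref{zeta}, using also $1+|a|\le2w|t-a|$ in case (H).
\end{proof}

\subsection{Expansion over paths}

\begin{lemma}\label{entire}
There is a continuous function $\Phi(\zeta,y)$, defined for $\zeta\in\bC^q$, $|y|\le1$ and entire in $\zeta$, such that
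\begin{equation}\label{expansion}
\pi(\exp y)_\tp=\gamma(\zeta_\pi)\,\Phi(\zeta_\pi,y)\qquad\text{if }\tau,\tau'\in B_\pi\ .
\end{equation}
There are $N_0$ and $C$ such that $\gamma(\zeta)\le1$ and $\|\Phi(\zeta,y)\|\le C$ whenever $|P|\le2w^{-N_0}$ and $|p|\le2$.
\end{lemma}

\begin{proof}
Consider the paths $\fp$ from $\tau$ to $\tau'$ that are contained in some $B_\sigma$, each step being an edge or a pause. Let $|\fp|$ be the number of steps, $n_0$ the number of pauses, and $n_{i,t}$ the number of steps of direction $i$ and height $t$. Let $A_\fp(y)$ be the ordered product of the maps $A(y)$ along $\fp$. Define
$$
M_\fp(\zeta)=p^{n_0}\prod_{i,t}\big((-1)^{i-1}P(t)\big)^{\lfloor n_{i,t}/2\rfloor}\ ,\qquad
\Phi(\zeta,y)=\sum_\fp\frac{i^{|\fp|}}{|\fp|!}\,M_\fp(\zeta)\,A_\fp(y)\ .
$$

Let $\fp\subset B_\sigma$ have length $m\ge1$, so that its heights satisfy $|t|\le w+m$. We estimate $\|M_\fp A_\fp\|$ by \eqref{upper}. A pause contributes a factor at most $2|p|$. A pair of steps with the same $(i,t)$ contributes at most
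$$
\frac{4|P(t)|}{|Q_\sigma(t)|}\preceq(1+|t|)\,|P|\preceq m|P|\ ,
$$
by Lemma~\ref{lattice}\,(i) and $\deg P\le\deg Q_\sigma+1$. An unpaired step contributes at most $2$. Hence, for $N_0$ large enough,
$$
\|M_\fp A_\fp\|\le2^m\,m^{m/2}\max\big\{1,|p|^2,w^{N_0}|P|\big\}^{m/2}\ .
$$
There are at most $(2n+1)^m$ paths of length $m$. So the series converges locally uniformly and satisfies the stated bound. The bound on $\gamma$ follows from $|P(t_j)|\preceq|P|$.

Now let $\tau,\tau'\in B_\pi$. The number $n_{i,t}$ is odd exactly when $t$ lies between $\tau_i$ and $\tau_i'$. By Proposition~\ref{generic}, the $(\tau',\tau)$ block of $(-i\,d\pi(y))^m$ is therefore the sum of $\gamma(\zeta_\pi)M_\fp(\zeta_\pi)A_\fp(y)$ over the paths of length $m$ in $B_\pi$. A path that leaves $B_\pi$ does so by a step whose height is a root of $P_\pi$. It must return through the same height in the same coordinate, so $M_\fp(\zeta_\pi)=0$. We may thus sum over all paths. This proves \eqref{expansion}, because the $K$-finite vectors are entire vectors for $d\pi(y)$: in cases (R) and (C) the operator is bounded, and in case (H) they are polynomials in Fock space.
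\end{proof}

\subsection{A truncation lemma in case (H)}
In case (H) the operators $d\pi(y)$ are unbounded, and we need to know that only a limited range of heights matters.

\begin{lemma}\label{truncation}
There are constants $C_0,C$ with the following property. Let $\tau,\tau'\in B_\sigma$, let $L(t)=\la t+\mu$ with $\la,\mu\in\bC$, and put
$$
m_0=C_0\big(1+|\la|+(|\mu|+w|\la|)^{1/2}\big)\ .
$$
Let $I$ be either $\bR$, or an open half-line that contains all the $\tau_i$ and whose endpoint is a root of $L$ in $\Lambda$. If $|\IM\sqrt{L(t)}|\le1$ for all $t\in I$ with $|t|\le w+m_0$, then
$$
\gamma(LQ_\sigma)\,\|\Phi(LQ_\sigma,y)\|\le C\ ,\qquad|y|\le1\ .
$$
\end{lemma}

\begin{proof}
Choose a square root of $L(t)$ for each $t\in\Lambda$. Let $J'$ be the block matrix on $B_\sigma$ that has the blocks $\sqrt{L(t)}\,|Q_\sigma(t)|^{1/2}A(y)$ on the edges of height $t$. The computation in the previous proof gives
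$$
\sum_m\frac{i^m}{m!}\,(J'^{\,m})_\tp=c\,\Phi(LQ_\sigma,y)\ ,\qquad|c|=\gamma(LQ_\sigma)\ .
$$
Let $J''$ be the bounded operator obtained by keeping only the heights $t\in I$ with $|t|\le w+m_0$. A path from $\tau$ cannot reach a height outside $I$ without passing through a root of $L$. So $J'^{\,m}$ and $J''^{\,m}$ have the same $(\tau',\tau)$ block for $m\le m_0$. For $m>m_0$, \eqref{upper} bounds the norms of both blocks, divided by $m!$, by
$$
\frac{(4n)^m}{m!}\big(|\mu|+|\la|(w+m)\big)^{m/2}\le(4ne)^m\Big(\frac2{C_0}\Big)^{m/2}\le2^{-m}\ ,
$$
if $C_0$ is large. Hence $\|c\,\Phi-(e^{iJ''})_\tp\|\le2$.

Separating the real and imaginary parts of $\sqrt{L(t)}$ gives $J''=J_1+iJ_2$, with $J_1,J_2$ self-adjoint. Each row and column of $J_2$ has at most $2n$ nonzero blocks, of norm at most $2$. Thus $\|J_2\|\le4n$ and $\|e^{iJ''}\|\le e^{4n}$.
\end{proof}

\subsection{Extension near a point of the spectrum}

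\begin{proposition}\label{local}
There are $N\in\bN$ and $C>0$ with the following property. Let $\zeta_0\in S$, and let $U\subset\bC^q$ be the ball of centre $\zeta_0$ and radius $\delta=w^{-N}$. There is a holomorphic map $\Pi:U\to\bC^q$, equal to the identity on $S\cap U$, such that
$$
\Big(\sup_U\gamma\Big)\,\|\Phi(\Pi\zeta,y)\|\le C\ ,\qquad\zeta\in U\ ,\ |y|\le1\ .
$$
\end{proposition}

\begin{proof}
Let $\zeta_0=(P_0,p_0)$ have parameters $(\sigma,\rho_0)$ or $(\sigma,\la_0,a)$. The exponents implicit in $\preceq$ will not depend on $N$, and we increase $N$ finitely many times.

If $|P_0|\le w^{-N_0}$, then $|p_0|\le1$, and Lemma~\ref{entire} allows us to take $\Pi$ equal to the identity. So we may assume that $1\preceq|P_0|$. By Lemma~\ref{lattice}\,(ii), for $(P,p)\in U$ we have
\begin{equation}\label{ratio}
\Big|\frac{P(t)}{P_0(t)}-1\Big|\le\frac1w\qquad\text{if }t\in\Lambda\cap[-w,w]\text{ and }P_0(t)\ne0\ .
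\end{equation}
Since $\nu\le2nw$, the function $\gamma$ is comparable to $\gamma(\zeta_0)$ on $U$.

Let a point of $S\cap U$ have parameter $\sigma'$. By \eqref{ratio}, each $\sigma'_j$ is a root of $P_0$. Both $\sigma$ and $\sigma'$ interlace $\tau$, and in case (H) the root $a$ lies outside $[\tau_n,\tau_1]$. It follows that $Q_{\sigma'}=Q_\sigma$.

Each map $\Pi$ defined below satisfies either $|\Pi\zeta-\zeta_0|\preceq\delta$, or $\Pi\zeta=z\cdot\zeta_0$ with $|z-1|\preceq\delta$. So \eqref{ratio} also holds at $\Pi\zeta$, and it suffices to bound $\gamma\,\|\Phi\|$ at $\Pi\zeta$.

\smallskip
{\it Cases {\rm(R)} and {\rm(C)}.} Here $1\preceq\rho_0$. Let $z^2$ be the ratio of the top coefficients of $P$ and $P_0$, with $z$ close to $1$, and put $\Pi\zeta=z\cdot\zeta_0$. Then $|z-1|\le\delta/\rho_0^2$. A point of $S\cap U$ has the form $(\rho^2Q_\sigma,\pm\rho p_\sigma)$. If $p_\sigma\ne0$, the minus sign is excluded by $\delta<\rho_0$. So $\Pi$ fixes $S\cap U$. By \eqref{expansion},
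$$
z^\nu\gamma(\zeta_0)\,\Phi(z\cdot\zeta_0,y)=\big(e^{iz\rho_0J_\sigma(y)}\big)_\tp
$$
for $z>0$, and hence for all complex $z$. The norm of the right-hand side is at most $e^{2\rho_0|\IM z|}\le e^{2\delta/\rho_0}\le e^2$.

\smallskip
In case (H) we distinguish two ranges of $a$, by means of a constant $C_1\ge1$ that is fixed below in terms of $C_0$ alone.

\smallskip
{\it Case {\rm(H)} with $|a|\le C_1w(1+|\la_0|)$.} From $1\preceq|P_0|\preceq|\la_0|(1+|a|)$ we get $1\preceq|\la_0|$, and so $1+|a|\preceq|\la_0|$. If $\la(t-a')Q_\sigma\in S\cap U$, comparing the two top coefficients gives
$$
|\la|\,|a'-a|\preceq\delta(1+|a|)\preceq\delta|\la_0|\ ,\qquad|\la|\ge|\la_0|/2\ .
$$
Since $a'-a$ is an integer, $a'=a$. Thus the map $\Pi\zeta=z\cdot\zeta_0$, defined as before, fixes $S\cap U$, and now $|z-1|\le\delta/|\la_0|$.

Take $L(t)=z^2\la_0(t-a)$ and $I=\{t:\la_0(t-a)>0\}$. Then $m_0\preceq|\la_0|$. For $t\in I$ with $|t|\le w+m_0$,
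$$
|\IM\sqrt{L(t)}|\le|z-1|\,\sqrt{\la_0(t-a)}\preceq\delta\ .
$$
So Lemma~\ref{truncation} applies.

\smallskip
{\it Case {\rm(H)} with $|a|>C_1w(1+|\la_0|)$.} Let $L=\la t+\mu$ be the quotient in the Euclidean division of $P$ by $Q_\sigma$, and put $\Pi P=LQ_\sigma$. This linear map fixes $S\cap U$. With $\mu_0=-\la_0a$, we have $|\la-\la_0|+|\mu-\mu_0|\preceq\delta$.

Since $\la_0(\tau_1-a)>0$ and $|a|>w$, we have $\mu_0=|\la_0a|$. Hence $1\preceq\mu_0$, and
$$
w|\la_0|\le\mu_0\ ,\qquad|\la_0|\le\sqrt{\mu_0}\le|a|/\sqrt{C_1}\ .
$$
It follows that $m_0\le3C_0(1+\sqrt{\mu_0})$. We fix $C_1$ so large that this implies $w+m_0\le|a|/2$. For $|t|\le w+m_0$, the number $L_0(t)=\la_0t+\mu_0$ is then at least $\mu_0/2$, and
$$
|\IM\sqrt{L(t)}|\le\frac{|L(t)-L_0(t)|}{\sqrt{L_0(t)}}\preceq\delta\,\frac{w+\sqrt{\mu_0}}{\sqrt{\mu_0}}\preceq\delta\ .
$$
So Lemma~\ref{truncation} applies with $I=\bR$.
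\end{proof}

\section{Growth control and Schwartz correspondence for $(G,K)$}\label{s:growth}

In this section we assemble the local extensions and complete the proof of Theorem~\ref{main}. The notation of Section~\ref{s:local} remains in force.

\begin{theorem}\label{kernel}
For each linked pair there is a function $\Psi_\tp:\bR^q\times G\to{\rm Hom}(V_\tau,V_{\tau'})$, continuous together with its $\zeta$-derivatives, such that $\Psi_\tp(\zeta,gk)=\Psi_\tp(\zeta,g)\tau(k)$ for $k\in K$, and
\begin{align}
\pi(g)_\tp&=\gamma(\zeta_\pi)\,\Psi_\tp(\zeta_\pi,g)\qquad\text{if }\tau,\tau'\in B_\pi\ ,\label{k1}\\
\gamma(\zeta)\,\|\de_\zeta^\al\Psi_\tp(\zeta,g)\|&\le C_\al\,w^{N|\al|}\,(1+|g|)^{2|\al|}\ ,\label{k2}\\
\|\de_\zeta^\al\Psi_\tp(\zeta,g)\|&\le C_\al\,w^{N(\nu+|\al|)}\,(1+|g|)^{\nu+2|\al|}\ .\label{k3}
\end{align}
\end{theorem}

\begin{proof}
Let $\delta=w^{-N}$ as in Proposition~\ref{local}. Take a smooth partition of unity $\{\theta\}$ on $\bR^q$, with bounded overlap, supports of diameter at most $\delta/2$, and $|\de^\al\theta|\le C_\al\delta^{-|\al|}$. Keep only the $\theta$ whose support meets $S$. For each of them choose a point of $S$ in the support, and let $U_\theta,\Pi_\theta$ be the ball and the map that Proposition~\ref{local} attaches to this point. For $|y|\le1$ put
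$$
\Phi^\sharp(\zeta,y)=\sum_\theta\theta(\zeta)\,\Phi(\Pi_\theta\zeta,y)\ .
$$
Then $\Phi^\sharp=\Phi$ on $S$, and Cauchy's inequalities give $\gamma\,\|\de^\al_\zeta\Phi^\sharp\|\le C_\al\delta^{-|\al|}$. The product $\prod_jP(t_j)$ is monic of degree $\nu$ in the constant term of $P$, so $\sup_{U_\theta}\gamma\ge\delta^{\nu/2}$. Hence we also have $\|\de_\zeta^\al\Phi^\sharp\|\le C_\al\delta^{-\nu-|\al|}$.

For $g=\exp(y+xT)k$, let $R=1+|y|$ and
$$
\Psi_\tp(\zeta,g)=R^\nu\,e^{i\la x}\,\Phi^\sharp(R\cdot\zeta,y/R)\,\tau(k)\ .
$$
In case (H), $\la$ is the coefficient of $t^n$ in $P$; in the other cases $x=0$. The set $S$ is invariant under dilations, and $\gamma(R\cdot\zeta)=R^\nu\gamma(\zeta)$. So \eqref{k1} is \eqref{expansion} for the representation attached to $R\cdot\zeta_\pi$. Each derivative in $\zeta$ produces a factor $R$, $R^2$ or $x$, and these are $O\big((1+|g|)^2\big)$. This gives \eqref{k2} and \eqref{k3}.
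\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (iii) was proved in Section~\ref{s:general}. For a single group in \eqref{list}, take the $Z_i$ of Lemma~\ref{centre} and $\psi_\tau=d_\tau^{-1}\tr\Psi_{\tau\tau}$. Here $\gamma=1$ and $w\le C\omega_\tau$. So conditions (b) and (c) of Proposition~\ref{reduction} hold, and (a) holds for the functions $\ph_{\pi,\tau}$ with $\pi$ generic.

These functions are dense in $\Sigma$. Indeed, suppose that $v\in C_c^\infty(\bR^\ell)$ vanishes at all the corresponding points. The function $h$ of Proposition~\ref{martini} then satisfies $\pi(\check h)=0$ for every generic $\pi$. Hence $h=0$, and $v=0$ on $\Sigma_\cD$. Convergence in $\Sigma$ implies pointwise convergence and convergence of the eigenvalues, and $\Sigma^\tau$ is open. Thus (a) holds on all of $\Sigma^\tau$.

For a product of groups, the spherical functions are tensor products of those of the factors. The tensor products of the functions $\psi_\tau$ again satisfy (a)--(c). In all cases Proposition~\ref{reduction} gives (i) and (ii).
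\end{proof}

\section{Non-central functions and conclusion}\label{s:full}

In this section we prove Theorem~\ref{main2}. Theorem~\ref{kernel} provides the right inverse. For the map $u\mapsto f$ we need estimates that are polynomial in $w$, although the number $\nu$ of factors in $\gamma$ may be comparable to $w$.

\subsection{Two auxiliary estimates}
For a smooth scalar function $v$ on $\bR^q$ put
$$
[v]_M=\max_{|\al|\le M}\ \sup_\zeta\ (1+|\zeta|)^M\,\gamma(\zeta)\,|\de^\al v(\zeta)|\ .
$$
When $\nu$ is bounded the weight $\gamma$ can be removed. When $\nu$ is large it forces vanishing of high order at $P=0$.

\begin{lemma}\label{weight}
Let $M,d\ge1$ be integers.
\begin{enumerate}[\rm(i)]
\item There are $C,M'$, depending on $M$ and $\nu$, such that $\|v\|_{(M)}\le Cw^{M'}[v]_{M'}$.
\item If $\nu\ge2d+2$ and $|\al|\le M$, then
$$
(1+|p|)^M\,\gamma(\zeta)\,|\de^\al v(\zeta)|\le C_d\,\min\{|P|,|P|^{-1}\}^d\,[v]_{M+d}\ .
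$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $W=\prod_jP(t_j)$, and let $\de_0$ be the derivative with respect to the constant term of $P$. Since $\de_0^\nu W=\nu!$, taking $\nu$ commutators gives
$$
\nu!\,\de^\al v=\sum_{j=0}^\nu(-1)^j\binom\nu j\,\de_0^{\nu-j}\big(W\,\de_0^j\de^\al v\big)\ .
$$
Also $|W|=\gamma^2\le(Cw^n|P|)^{\nu/2}\gamma$. So, for $|\al|+\nu\le M'$, the norm of $\de^\al v$ in the Sobolev space $H^{-\nu}$ of the ball $B(\zeta,1)$ is at most $Cw^{n\nu/2}(1+|\zeta|)^{\nu/2-M'}[v]_{M'}$. For large $M'$, interior regularity and the Sobolev embedding give (i).

(ii) The inequality is clear where $|P|\ge1$ or $\gamma=0$. Fix $(P,p)$ with $|P|=1$ and $\gamma(P)\ne0$, and let $F(s)=(\de^\al v)(sP,p)$ for $0<s\le1$. Since $\gamma(sP)=s^{\nu/2}\gamma(P)$, for $j\le d$ we have
$$
|F^{(j)}(s)|\le Ys^{-\nu/2}\ ,\qquad Y=C_d\,(1+|p|)^{-M}\gamma(P)^{-1}[v]_{M+d}\ .
$$
Taylor's formula at $s=1$ gives
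$$
|F(s)|\le CY\Big(1+\int_s^1t^{d-1-\nu/2}\,dt\Big)\le2CYs^{d-\nu/2}\ .
$$
Multiplying by $\gamma(sP)$ proves (ii) at the point $(sP,p)$.
\end{proof}

\begin{lemma}\label{product}
Let $\nu,Y\ge1$. Suppose that $\phi_1,\dots,\phi_\nu$ satisfy $\|\phi_j\|_{1,M+1}\le Y$, and that left convolution by each of them has norm at most $1+1/\nu$ on $L^2(G)$. Then, for $h\in\cS(G)$,
$$
\|\phi_\nu*\dots*\phi_1*h\|_{(M)}\le C_M\,\nu^{M+1}\,Y\,\|h\|_{(M+1)}\ .
$$
\end{lemma}

\begin{proof}
Assume $\|h\|_{(M+1)}=1$. Left-invariant derivatives fall on $h$, so let $F_0=X^\al h$ with $|\al|\le M$, and $F_j=\phi_j*F_{j-1}$. Then $\|F_j\|_2\le e$. For $R\ge1$, let $a_j$ be the $L^2$ norm of $F_j$ on the set $|g|>(j+1)R$. Then $a_0\le R^{-M-1}$.

Split $F_{j-1}$ according to whether $|g|>jR$ or $|g|\le jR$. The second part contributes to $a_j$ only through the values of $\phi_j$ on $|g|>R$. Hence
$$
a_j\le(1+1/\nu)\,a_{j-1}+eYR^{-M-1}\ ,
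$$
and $a_\nu\le C\nu YR^{-M-1}$. Summing over $R=1,2,4,\dots$ gives the bound for $\|F_\nu\|_{2,M}$.
\end{proof}

\subsection{Control of a single matrix entry}

\begin{proposition}\label{entry}
Let $\tau,\tau'$ be linked, let $b\in V_\tau$ and $b'\in V_{\tau'}$ be unit vectors, and suppose that $[v]_M<\infty$ for all $M$. There is $f\in\cS(G)$ such that, for generic $\pi$,
$$
\pi(f)=\gamma(\zeta_\pi)\,v(\zeta_\pi)\ b'\otimes b^*\quad\text{if }\tau,\tau'\in B_\pi\ ,\qquad\pi(f)=0\quad\text{otherwise.}
$$
For every $M$ there are $C,M'$, independent of $\tau,\tau',b,b',v$, such that $\|f\|_{(M)}\le Cw^{M'}[v]_{M'}$.
\end{proposition}

\begin{proof}
Let $\tau=\tau^0,\dots,\tau^\nu=\tau'$ be a shortest path, with heights $t_1,\dots,t_\nu$. Choose unit vectors $b_j\in V_{\tau^j}$ with $b_\nu=b'$. A rank-one operator is understood to be $0$ in a representation that lacks one of the $K$-types involved.

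By Schur orthogonality, a rank-one operator of norm $1$ on $V_{\tau^j}$ is the Fourier transform of a function on $K$ with $L^1$ norm $\preceq1$. Let $\Gamma_0$ be this function for $b_0\otimes b^*$. For $j\ge1$, take a unit vector $y\in\fv$, regarded as a distribution at the identity. Convolve it on both sides with two such functions, so as to select a largest matrix entry of $A_{\tau^j\tau^{j-1}}(y)$, and normalize by means of \eqref{lower}. We obtain a distribution $\Gamma_j$ of order one, supported on $K$, with
$$
\pi(\Gamma_j)=|P_\pi(t_j)|^{1/2}\ b_j\otimes b_{j-1}^*\ .
$$
The operators of left convolution by $w^{-C}\Gamma_j$ are equicontinuous on $\cS(G)$, for a suitable $C$.

By Lemma~\ref{weight}\,(i), $v$ is a Schwartz function. So
$$
f=\Gamma_\nu*\dots*\Gamma_1*\Gamma_0*h_{\tau,v}
$$
belongs to $\cS(G)$ and has the required transform. Fix $M$, large enough for $\|\cdot\|_{(M)}$ to dominate the $L^1$ norm. We choose below an integer $d$ that depends only on $M$. For $\nu<2d+2$, the estimate follows from Corollary~\ref{multiplier} and Lemma~\ref{weight}\,(i). Assume therefore that $\nu\ge2d+2$.

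By Lemma~\ref{lattice}\,(ii), there is $\delta=w^{-C}$ such that
\begin{equation}\label{ratio2}
\Big|\frac{P(t_j)}{P_0(t_j)}-1\Big|\le\frac1{2\nu}\qquad\text{if }(P_0,p_0)\in S\text{ and }|P-P_0|\le2\delta|P_0|\ .
\end{equation}
We may assume $\delta\le\frac14$. Take a Whitney partition of unity $\{\theta\}$ on $\{P\ne0\}$ with the following properties. At every point $P$ of the support of $\theta$, the diameter of that support is at most $\delta|P|$ and $|\de^\al\theta|\le C_\al(\delta|P|)^{-|\al|}$. Each dyadic shell meets $O(\delta^{-q})$ supports.

Keep the $\theta$ whose support contains the first component $P_\theta$ of a point of $S$, and put
$$
\tilde\theta(\zeta)=\chi\Big(\frac{P-P_\theta}{4\delta|P_\theta|}\Big)\,\chi\Big(\frac p{8+8|P_\theta|}\Big)\ .
$$
Then $\tilde\theta\theta=\theta$ on $S$, because $p^2\le|P|$ there. Define
$$
\phi_j=|P_\theta(t_j)|^{-1/2}\ \Gamma_j*h_{\tau^{j-1},\tilde\theta}\ ,\qquad h=\gamma(P_\theta)\ \Gamma_0*h_{\tau,\theta v}\ ,
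$$
and $f_\theta=\phi_\nu*\dots*\phi_1*h$. Then $\pi(f_\theta)=\theta(P_\pi)\,\pi(f)$. By \eqref{ratio2}, $\|\pi(\phi_j)\|\le1+1/\nu$ for all generic $\pi$, and $\gamma(P_\theta)\le C\gamma$ on the support of $\theta$.

Let $2^i\le|P_\theta|<2^{i+1}$, with $i\in\bZ$. Corollary~\ref{multiplier} and Lemma~\ref{lattice}\,(ii) give an integer $M_1$, depending only on $M$, such that
\begin{align*}
\|\phi_j\|_{1,M+1}&\le C\,(2^{|i|}w)^{M_1}\ ,\\
\|h\|_{(M+1)}&\le C\,(2^{|i|}w)^{M_1}\max_{|\al|\le M_1}\ \sup_{P\in{\rm supp}\,\theta,\ p}\ (1+|p|)^{M_1}\gamma\,|\de^\al v|\ .
\end{align*}
We now choose $d=2M_1+1$. Lemmas~\ref{weight}\,(ii) and~\ref{product} yield
$$
\|f_\theta\|_{(M)}\le C\,\nu^{M+1}\,w^{2M_1}\,2^{-|i|}\,[v]_{M_1+d}\ .
$$
There are $O(\delta^{-q})$ terms for each $i$, and $\nu\le2nw$. Hence $\sum_\theta\|f_\theta\|_{(M)}\le Cw^{M'}[v]_{M'}$. The series $\sum_\theta f_\theta$ converges in $L^1(G)$ and has the same Fourier transform as $f$, so its sum is $f$.
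\end{proof}

\subsection{Proof of Theorem~\ref{main2}}
Let $u\in\cS_\gamma$. Expand each $u_\tp$ in orthonormal bases and apply Proposition~\ref{entry} to each entry $v$. The number of entries with a given size $w$ grows polynomially in $w$, while $[v]_{M'}$ is at most an arbitrary negative power of $w$ times a norm of $u$. So the resulting series converges in $\cS(G)$. Its sum $f$ satisfies \eqref{factor} and depends continuously on $u$. It is unique because the generic representations separate $L^1(G)$.

Conversely, let $f\in\cS(G)$. Let $f^\tp$ be the function obtained by convolving $f$ on the two sides with the normalized conjugate characters of $\tau'$ and $\tau$, so that $\pi(f^\tp)=I_{\tau'}\pi(f)I_\tau$. Integration by parts with $\Omega$ on both sides bounds each Schwartz norm of $f^\tp$ by an arbitrary negative power of $w$ times a Schwartz norm of $f$. Choose $T_{\tau,j}$ as in \eqref{T} for the family $Z_1,\dots,Z_q$, and put
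$$
u_\tp(\zeta)=\sum_{j\ge0}\chi(\zeta/T_{\tau,j})\int_G\big(\eta_j(\cL)f^\tp\big)(g)\ \Psi_\tp(\zeta,g)\,dg\ .
$$
By \eqref{LP} and \eqref{k3}, this is a smooth function. The $j$-th term is supported in $|\zeta|\le T_{\tau,j}$. So \eqref{LP} and \eqref{k2} show that $u\in\cS_\gamma$, and that the linear map $f\mapsto u$ is continuous.

Finally, let $\tau,\tau'\in B_\pi$, and let $\beta$ be the eigenvalue of $d\pi(\cL)$ on $V_\tau$. By \eqref{k1} and \eqref{T},
$$
\gamma_\tp(\zeta_\pi)\,u_\tp(\zeta_\pi)=\sum_{j\ge0}\chi(\zeta_\pi/T_{\tau,j})\,\eta_j(\beta)\,\pi(f)_\tp=\pi(f)_\tp\ .
$$
Thus $f\mapsto u$ is the required right inverse.\qed

\end{document}
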